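\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\tR}{{}^\theta\mathcal{R}(\beta)}
\newcommand{\tJ}{{}^\theta J^\beta}
\newcommand{\tD}{{}^\theta\Delta}
\newcommand{\tN}{{}^\theta\nabla}
\newcommand{\tL}{{}^\theta L}
\newcommand{\tk}{{}^\theta\kappa}
\newcommand{\tPsi}{{}^\theta\Psi}
\newcommand{\ch}{\operatorname{ch}_q}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\pr}[2]{\langle #1,#2\rangle}

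\title[Irreducible modules over orientifold KLR algebras]
{Irreducible modules over orientifold KLR algebras via the classical
enveloping algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of Prze\'zdziecki's classification of the
irreducible graded modules over orientifold KLR algebras of type
$\mathtt{A}_\infty$ with trivial framing. We treat the ungraded character of
a module as a linear functional on the enveloping algebra of triangular
matrices. Commutation of root vectors determines the shape of the highest
weight, and two identities in the Heisenberg group bound its multiplicity from
below. The proof uses no geometry, categorification theorem or canonical
basis, and works over any field. One inequality in the original statement is
false as printed. We give a counterexample and prove a corrected form.
\end{abstract}

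\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The algebras of Khovanov--Lauda \cite{KL} and Rouquier \cite{Ro}, known as KLR
algebras, are graded relatives of the affine Hecke algebras of type
$\mathtt A$. In finite type, Kleshchev and Ram \cite{KR} classified their
irreducible modules by highest weights, building on Leclerc's work \cite{Le}
on Lyndon words. Each irreducible module is the head of a standard module, as
in Zelevinsky's classification by multisegments \cite{Ze}.

The type $\mathtt B$ counterparts of KLR algebras are due to Varagnolo and
Vasserot \cite{VV}. They are now called \emph{orientifold KLR algebras}, and
they also arise in Schur--Weyl duality for quantum symmetric pairs \cite{AP}.
For the quiver $\mathtt A_\infty$ with trivial framing, their irreducible
modules were classified by Prze\'zdziecki \cite[Theorem 4.10]{P}. His proof,
the only one known to us, has several substantial ingredients. It counts the
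irreducible modules using the geometric categorification theorem of \cite{VV}
and the PBW basis of Enomoto and Kashiwara \cite{EK}. It proves irreducibility
in the key symmetric case by comparing characters with a dual canonical basis.
It also relies on the classification for ordinary KLR algebras. Algebraic
results on related type $\mathtt B$ algebras, under restrictions on the
parameters or the weights, were obtained by Miemietz \cite{Mi} and Walker
\cite{Wa}.

Our aim is to remove all of these ingredients. We replace them with one
statement about an \emph{arbitrary} finite-dimensional module: its highest
weight $\nu$ is an increasing product of segments $[a,b]$ with $a+b\ge0$, and
the dimension of the $\nu$-weight space is divisible by an explicit integer.
The standard module attached to $\nu$ has a $\nu$-weight space of exactly this
dimension, and the classification follows at once. The statement involves only
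ungraded dimensions, so it can be proved by a short calculation with matrix
units. The outside inputs are Serre's presentation of the triangular matrices
and two basic facts about KLR algebras, namely their polynomial representation
and the Serre relations for their characters.

Several of the ideas are borrowed. The highest weight strategy is that of
\cite{KR,P}. Regarding characters as functionals on an enveloping algebra goes
back to Ariki \cite{Ar} and Grojnowski \cite{Gr}, and the triangularity of root
vectors with respect to words is the starting point of \cite{LR}. Enomoto and
Kashiwara \cite{EK} introduced restricted multisegments, the quotient by the
elements $f_i-f_{\theta(i)}$, and modified divided powers for symmetric
segments. Our Lemma \ref{lem:divided} is a classical counterpart of their
integrality result, and its first part is a familiar property of Kostant's
$\Z$-form \cite{Ko}. The contribution here is the observation that these
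classical facts have very short proofs and already give the whole graded
theorem.

The paper is arranged as follows. In \S\ref{sec:alg} we fix notation and
recall the algebras. In \S\ref{sec:hw} we prove the statement on highest
weights (Proposition \ref{prop:key}). In \S\ref{sec:rep} we compute the
highest weight space of a standard module (Proposition \ref{prop:std}) and
deduce the classification (Theorem \ref{thm:main}). We then check that our
explicit labels are the $\theta$-good words of \cite{P} (Proposition
\ref{prop:good}), and recover the global dimension (Corollary \ref{cor:gl}).

Our statement departs from \cite[Theorem 4.10]{P} in two places; references
are to the arXiv version. First, we adjust the grading shifts of the standard
and costandard modules so that the irreducible modules are self-dual.
Secondly, part (5) of that theorem asserts an inequality $\mu\le'\nu$ for the
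composition factors of costandard modules. This already fails for words of
length two (Remark \ref{rem:false}). We prove that $\mu\le\nu$ holds for these
factors, and that the inequality with $\le'$ holds once both words are doubled.

\section{Orientifold KLR algebras}\label{sec:alg}

\subsection{Words and segments}

Let $J$ be the set of odd integers, with the involution $\theta(i)=-i$. Put
$\pr ij=2$ if $i=j$, $\pr ij=-1$ if $|i-j|=2$, and $\pr ij=0$ otherwise.
Extend $\pr{\cdot}{\cdot}$ to words in $J$ by summing over all pairs of
letters. For a word $\mu=\mu_1\cdots\mu_n$, let $|\mu|\in\mathbb N[J]$ record
the multiplicities of its letters. Put $\mu_{-k}=-\mu_k$, and call
$\bar\mu=\mu_{-n}\cdots\mu_{-1}$ the \emph{mirror image} of $\mu$.

The group $W_n=\langle s_0,\dots,s_{n-1}\rangle$ of signed permutations acts
on words of length $n$ by $(w\mu)_{w(k)}=\mu_k$. Thus $s_0$ negates the first
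letter, and $s_k$ exchanges $\mu_k$ and $\mu_{k+1}$ for $k\ge1$. Fix a
$\theta$-invariant $\beta\in\mathbb N[J]$ of height $2n$, and let $\tJ$ be the
set of words $\mu$ with $|\bar\mu\mu|=\beta$.

We order words \emph{anti-lexicographically}: letters are compared starting
from the right, and a word is larger than its proper right factors.

For odd integers $a\le b$, the \emph{segment} $[a,b]$ is the decreasing word
$(b,b-2,\dots,a)$. It has \emph{lower end} $a$ and \emph{upper end} $b$, and
its mirror image is $[-b,-a]$. We have $[a,b]<[c,d]$ if and only if $a<c$, or
$a=c$ and $b<d$. Inclusion of segments refers to their sets of letters.

\begin{definition}
A segment $[a,b]$ is \emph{restricted} if $a+b\ge0$, and \emph{symmetric} if
$a+b=0$. A word is \emph{restricted} if it is a concatenation
$\sigma_1\cdots\sigma_r$ of restricted segments with
$\sigma_1\le\dots\le\sigma_r$. Let $\tJ_+$ be the set of restricted words in
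$\tJ$.
\end{definition}

In this situation no $\sigma_j\sigma_{j+1}$ is a segment, so the word
determines the $\sigma_j$. We call them its \emph{factors}; they are its
Lyndon factors in the sense of \cite{P}. Let $m_\sigma$ be the multiplicity of
$\sigma$ as a factor of a restricted word $\nu$. With
$[m]_q=(q^m-q^{-m})/(q-q^{-1})$, put
\begin{align*}
\tk_\nu&=\prod_{\sigma\ne\bar\sigma}[1]_q[2]_q\cdots[m_\sigma]_q\
\prod_{\sigma=\bar\sigma}[2]_q[4]_q\cdots[2m_\sigma]_q,\\
d(\nu)&=\sum_{\sigma\ne\bar\sigma}\binom{m_\sigma}{2}
+\sum_{\sigma=\bar\sigma}m_\sigma^2 .
\end{align*}
We write $\tk_\nu(1)$ for the value of $\tk_\nu$ at $q=1$.

\begin{lemma}\label{lem:nest}
If $[c,d]<[a,b]$ and $c+d\ge0\ge a+b$, then $c<a$ and $d>-a$.
\end{lemma}

\begin{proof}
If $c=a$, then $d<b$ and so $c+d<0$. Hence $c<a$ and $d\ge-c>-a$.
\end{proof}

\subsection{The algebras}

Let $\Bbbk$ be any field. Put $\epsilon_{ij}=\pm1$ if $j=i\pm2$, and
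$\epsilon_{ij}=0$ otherwise. For the linearly oriented quiver
$\mathtt A_\infty$ and trivial framing, the definition in \cite{VV,P} reads as
follows.

\begin{definition}
The \emph{orientifold KLR algebra} $\tR$ is generated over $\Bbbk$ by
orthogonal idempotents $e(\mu)$ $(\mu\in\tJ)$ with sum $1$, and by
$x_1,\dots,x_n$ and $\tau_0,\dots,\tau_{n-1}$. The $x_l$ commute with each
other and with the $e(\mu)$. We have $\tau_ke(\mu)=e(s_k\mu)\tau_k$, and
$\tau_k\tau_l=\tau_l\tau_k$ if $|k-l|>1$. For $k\ge1$, $i=\mu_k$ and
$j=\mu_{k+1}$,
\begin{gather*}
\tau_k^2e(\mu)=\begin{cases}
0&\text{if } i=j,\\
\epsilon_{ij}(x_k-x_{k+1})e(\mu)&\text{if }|i-j|=2,\\
e(\mu)&\text{otherwise,}\end{cases}\\
(\tau_{k+1}\tau_k\tau_{k+1}-\tau_k\tau_{k+1}\tau_k)e(\mu)
=\delta_{i,\mu_{k+2}}\,\epsilon_{ij}\,e(\mu),\\
(\tau_kx_l-x_{s_k(l)}\tau_k)e(\mu)
=\delta_{ij}(\delta_{l,k+1}-\delta_{l,k})\,e(\mu).
\end{gather*}
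The remaining relations are
\[
\tau_0^2=1,\quad \tau_0x_1=-x_1\tau_0,\quad
\tau_0x_l=x_l\tau_0\ \ (l>1),\quad (\tau_0\tau_1)^2=(\tau_1\tau_0)^2 .
\]
The grading is given by $\deg e(\mu)=\deg\tau_0=0$, $\deg x_l=2$, and
$\deg\tau_ke(\mu)=-\pr{\mu_k}{\mu_{k+1}}$ for $k\ge1$.
\end{definition}

Omitting $\tau_0$ and using the words with $|\mu|=\gamma$ gives the ordinary
KLR algebra $\R(\gamma)$.

\subsection{PBW theorem}

Choose a reduced expression for each $w\in W_n$, and let $\tau_w$ be the
corresponding product of the $\tau_k$. The following is well known
\cite{VV,P}. We include the usual proof to show that it needs no assumption on
$\Bbbk$.

\begin{prop}\label{prop:pbw}
The elements $\tau_wx_1^{c_1}\cdots x_n^{c_n}e(\mu)$, for $w\in W_n$,
$c_l\ge0$ and $\mu\in\tJ$, form a basis of $\tR$.
\end{prop}

\begin{proof}
Modulo terms with fewer $\tau$'s, the $\tau_k$ satisfy the braid relations,
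have square zero, and can be moved past polynomials. So the elements span.

The group $W_n$ acts on $K=\bigoplus_\mu\Bbbk(x_1,\dots,x_n)e(\mu)$, with
$s_0(x_1)=-x_1$. Define a map $\tR\to K\rtimes W_n$ that fixes the $x_l$ and
$e(\mu)$, sends $\tau_0$ to $s_0$, and for $k\ge1$ sends
\[
\tau_ke(\mu)\mapsto\begin{cases}
(x_k-x_{k+1})^{-1}(s_k-1)e(\mu)&\text{if }\mu_{k+1}=\mu_k,\\
(x_{k+1}-x_k)s_ke(\mu)&\text{if }\mu_{k+1}=\mu_k+2,\\
s_ke(\mu)&\text{otherwise.}\end{cases}
\]
For $k\ge1$ these are the formulas of the polynomial representation of a KLR
algebra \cite[Proposition 3.12]{Ro}, so the relations without $\tau_0$ hold.
Of the others, only $(\tau_0\tau_1)^2=(\tau_1\tau_0)^2$ is not immediate. The
image of $\tau_1$ is $A+Bs_1$, where $A,B\in K$ depend only on $x_1-x_2$ and
$\mu_1-\mu_2$. Thus $A,B$ are fixed by $s'=s_0s_1s_0$, and $s_0(A),s_0(B)$ are
fixed by $s_1$. Since $s'$ commutes with $s_1$, the element $A+Bs_1$ commutes
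with $s_0(A)+s_0(B)s'$, which is the image of $\tau_0\tau_1\tau_0$.

The image of $\tau_w$ is $w$ times a unit of $K$, plus terms involving shorter
group elements. Linear independence follows.
\end{proof}

The symmetric polynomials in $x_1^2,\dots,x_n^2$ are central, and $\tR$ is a
finitely generated module over them. By the graded Nakayama lemma, irreducible
graded modules are therefore finite-dimensional. Until \S\ref{ss:gl}, all
modules are graded and finite-dimensional.

\subsection{Reminder on characters}

For a module $M$, put $M_\mu=e(\mu)M$ and $\ch M=\sum_\mu(\dim_qM_\mu)\,\mu$.
The \emph{weights} of $M$ are the words with $M_\mu\ne0$, and the largest one
is its \emph{highest weight}. The shift $M\{d\}$ has character $q^d\ch M$.
The anti-involution fixing the generators makes the linear dual $M^\flat$ a
module, whose character is obtained from $\ch M$ by $q\mapsto q^{-1}$.

We use the following identities from \cite[\S2.5]{KL}. (The signs in the
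relations of \cite{KL} differ from ours by a rescaling of generators.) For a
module $M$ over a KLR algebra, and any words $\mu,\mu'$,
\begin{align}
\dim M_{\mu ij\mu'}&=\dim M_{\mu ji\mu'}
&&\text{if }\pr ij=0,\label{eq:s1}\\
2\dim M_{\mu iji\mu'}&=\dim M_{\mu iij\mu'}+\dim M_{\mu jii\mu'}
&&\text{if }\pr ij=-1,\label{eq:s2}\\
\dim M_\mu&\in m_1!\cdots m_k!\,\Z
&&\text{if }\mu=i_1^{m_1}\cdots i_k^{m_k}.\label{eq:s3}
\end{align}
They hold for $\tR$-modules too, because $\R(\gamma)$ acts on
$\bigoplus_{|\mu|=\gamma}M_\mu$.

\section{Root vectors, divided powers and highest weights}\label{sec:hw}

\subsection{Characters as functionals}

Let $\mathfrak n$ be the Lie algebra over $\Q$ spanned by the matrix units
$\mathsf e_{kl}$, where $k>l$ are even integers, and let $U=U(\mathfrak n)$.
For a segment $\sigma=[a,b]$ put $X_\sigma=\mathsf e_{b+1,a-1}$. Then
\begin{equation}\label{eq:br}
[X_\sigma,X_\rho]=X_{\sigma\rho}-X_{\rho\sigma},
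\end{equation}
where $X_\mu=0$ if the word $\mu$ is not a segment. Put $f_i=X_{[i,i]}$, and
$f_\mu=f_{\mu_1}\cdots f_{\mu_k}\in U$ for a word $\mu$.

The element $X_\sigma$ is an iterated commutator of the letters of $\sigma$,
and $\sigma$ is the smallest word with these letters. Hence
\begin{equation}\label{eq:tri}
X_\sigma\in f_\sigma+\operatorname{span}\{f_\mu : |\mu|=|\sigma|,\ \mu>\sigma\}.
\end{equation}

By Serre's theorem \cite[Theorem 9.11]{Kac}, $U$ is presented by the
generators $f_i$ and the relations $f_if_j=f_jf_i$ for $\pr ij=0$ and
$2f_if_jf_i=f_i^2f_j+f_jf_i^2$ for $\pr ij=-1$. Let $M$ be a $\tR$-module. By
\eqref{eq:s1} and \eqref{eq:s2}, there is a linear functional
\[
\chi\colon U\to\Q,\qquad\chi(f_\mu)=\dim M_\mu ,
\]
where $M_\mu=0$ for $\mu\notin\tJ$. By \eqref{eq:s3}, $\chi$ takes integer
values on the subring $U_\Z$ generated by the elements $f_i^m/m!$.

\begin{lemma}\label{lem:mirror}
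For every segment $\sigma$, the functional $\chi$ vanishes on
$(X_\sigma-X_{\bar\sigma})U$.
\end{lemma}

\begin{proof}
The set $\mathfrak k=\{X\in\mathfrak n:\chi(XU)=0\}$ is a Lie subalgebra. It
contains every $f_i-f_{-i}$, since $\tau_0$ maps $M_\mu$ bijectively onto
$M_{s_0\mu}$. Now let $\sigma=[a,b]$ with $a<b$. Exchanging $\sigma$ and
$\bar\sigma$ if necessary, assume $a+b\ge0$, and put $\rho=[a+2,b]$. Since
$-a\ne a$ and $-a\ne b+2$, formula \eqref{eq:br} gives
$[X_\rho,f_{-a}]=0=[X_{\bar\rho},f_a]$. Hence
\[
X_\sigma-X_{\bar\sigma}=[X_\rho-X_{\bar\rho},\,f_a-f_{-a}],
\]
which lies in $\mathfrak k$ by induction on the length of $\sigma$.
\end{proof}

\subsection{Divided powers}

\begin{lemma}\label{lem:divided}
Let $\sigma$ be a segment and $m\ge0$.
\begin{enumerate}
\item We have $X_\sigma^m/m!\in U_\Z$.
\item If $\sigma=[-b,b]$ and $\rho=[1,b]$, then
$X_\sigma^m/(2^mm!)\in U_\Z+(X_\rho-X_{\bar\rho})U$.
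\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $\sigma=\rho\rho'$ for segments $\rho,\rho'$. Put $X=X_\rho$,
$Y=X_{\rho'}$ and $Z=X_\sigma$. By \eqref{eq:br}, $Z=[X,Y]$, and $Z$ commutes
with $X$ and $Y$. So in $U[[t]]$ we have the Heisenberg identities
\[
e^{tX}e^{tY}e^{-tX}e^{-tY}=e^{t^2Z},\qquad
e^{tY}e^{-tX}=e^{t(Y-X)}e^{t^2Z/2}.
\]
The first gives (1) by induction on the length of $\sigma$. For (2), take
$\rho=[1,b]$ and $\rho'=\bar\rho$ in the second. Its left side lies in
$U_\Z[[t]]$ by (1), and its right side is congruent to $e^{t^2Z/2}$ modulo
$(X-Y)U[[t]]$. Compare the coefficients of $t^{2m}$.
\end{proof}

\subsection{Highest weights}

\begin{prop}\label{prop:key}
Let $M$ be a non-zero $\tR$-module with highest weight $\nu$. Then $\nu$ is
restricted, and $\tk_\nu(1)$ divides $\dim M_\nu$.
\end{prop}

\begin{proof}
By \eqref{eq:tri} and the maximality of $\nu$, any segments
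$\rho_1,\dots,\rho_s$ satisfy
\begin{equation}\label{eq:top}
\chi(X_{\rho_1}\cdots X_{\rho_s})=\begin{cases}
\dim M_\nu\ne0&\text{if }\rho_1\cdots\rho_s=\nu,\\
0&\text{if }\rho_1\cdots\rho_s>\nu.\end{cases}
\end{equation}
Cut $\nu=\sigma_1\cdots\sigma_r$ into maximal segments $\sigma_j=[a_j,b_j]$,
and put $X=X_{\sigma_1}\cdots X_{\sigma_r}$. Then $\chi(X)=\dim M_\nu$.

\emph{The segments increase.} Suppose that $\sigma_j>\sigma_{j+1}$. The word
$\sigma_j\sigma_{j+1}$ is not a segment by maximality, and
$\sigma_{j+1}\sigma_j$ is not a segment because $a_{j+1}\le a_j$. So
$X_{\sigma_j}$ and $X_{\sigma_{j+1}}$ commute. On the other hand,
$\sigma_{j+1}\sigma_j>\sigma_j\sigma_{j+1}$. This is clear if $a_j>a_{j+1}$.
If $a_j=a_{j+1}$, then the first difference from the right is between the
letters $b_{j+1}+2$ and $a_j\le b_{j+1}$. Exchanging the two root vectors
therefore contradicts \eqref{eq:top}.

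\emph{An observation.} Suppose that $a_j+b_j\le0$, and that
$\sigma_1,\dots,\sigma_{j-1}$ are restricted and different from $\sigma_j$. By
Lemma \ref{lem:nest}, each of them extends beyond $[a_j,-a_j]$ at both ends.
By \eqref{eq:br}, their root vectors commute with $X_\rho$ and $X_{\bar\rho}$
for every segment $\rho\subseteq[a_j,-a_j]$. For such $\rho$, Lemma
\ref{lem:mirror} gives
\begin{equation}\label{eq:pass}
\chi\bigl(X_{\sigma_1}\cdots X_{\sigma_{j-1}}(X_\rho-X_{\bar\rho})U\bigr)=0 .
\end{equation}

\emph{The segments are restricted.} Otherwise, let $\sigma_j$ be the first one
that is not. By \eqref{eq:pass} with $\rho=\sigma_j$, replacing $\sigma_j$ by
$\bar\sigma_j$ does not change $\chi(X)$. But $\bar\sigma_j$ has the same
length as $\sigma_j$ and a larger last letter, since $-b_j>a_j$. This
contradicts \eqref{eq:top}.

\emph{Divisibility.} Grouping equal factors, write $X/\tk_\nu(1)$ as a product
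of blocks: $X_\sigma^m/m!$ for non-symmetric $\sigma$, and
$X_\sigma^m/(2^mm!)$ for symmetric $\sigma$, where $m=m_\sigma$. Blocks of the
first kind lie in $U_\Z$ by Lemma \ref{lem:divided}(1). Go through the blocks
of the second kind from right to left. By Lemma \ref{lem:divided}(2) and
\eqref{eq:pass}, with $j$ the first index in the block, each can be replaced
by an element of $U_\Z$ without changing the value of $\chi$. Hence
$\dim M_\nu/\tk_\nu(1)\in\chi(U_\Z)\subseteq\Z$.
\end{proof}

\section{Finite-dimensional representations}\label{sec:rep}

\subsection{Standard and costandard modules}

For a segment $\sigma$, let $L(\sigma)$ be the one-dimensional
$\R(|\sigma|)$-module of weight $\sigma$ and degree $0$, on which all $x_l$
and $\tau_k$ act by zero. Let $\sigma_1,\dots,\sigma_r$ be any segments
$\sigma_j=[a_j,b_j]$ whose concatenation $\mu$ lies in $\tJ$. Let
$I(\sigma_1,\dots,\sigma_r)$ be the $\tR$-module induced from the module
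$L(\sigma_1)\otimes\dots\otimes L(\sigma_r)=\Bbbk v$ over
$\R(|\sigma_1|)\otimes\dots\otimes\R(|\sigma_r|)$.

By Proposition \ref{prop:pbw}, it has the basis $\tau_wv$, where $w$ runs over
the shortest coset representatives. These are the signed permutations that are
increasing on the positions of each $\sigma_j$. The vector $\tau_wv$ has weight
$w\mu$.

Let $\partial_i$ be the linear operator that deletes the last letter of a word
if this letter is $i$, and kills the word otherwise.

\begin{lemma}\label{lem:rec}
For each $j$ write $\mu=\mu'\sigma_j\mu''$. Then, omitting empty segments,
\begin{align*}
\partial_i\ch I(\sigma_1,\dots,\sigma_r)
={}&\sum_{j:\,a_j=i}q^{-\pr{i}{\mu''}}\ch I(\dots,[a_j+2,b_j],\dots)\\
&+\sum_{j:\,b_j=-i}q^{-\pr{b_j}{\mu'}-\pr{i}{\mu'[a_j,b_j-2]\mu''}}
\ch I(\dots,[a_j,b_j-2],\dots).
\end{align*}
\end{lemma}

\begin{proof}
The last letter of $w\mu$ comes from the position $p$ with $w(p)=\pm n$. If
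$w(p)=n$, then $p$ is the last position of a segment; put
$c=s_{n-1}\cdots s_p$. If $w(p)=-n$, then $p$ is the first position of a
segment; put $c=s_{n-1}\cdots s_1s_0s_1\cdots s_{p-1}$. In both cases $w=w'c$
and the lengths add, where $w'\in W_{n-1}$ runs over the shortest coset
representatives for the shortened list. The exponent of $q$ in the formula is
$\deg\tau_ce(\mu)$.
\end{proof}

For a restricted word $\nu$ with factors $\sigma_1\le\dots\le\sigma_r$, define
the \emph{standard} and \emph{costandard} modules
\[
\tD(\nu)=I(\sigma_1,\dots,\sigma_r)\{d(\nu)\},\qquad\tN(\nu)=\tD(\nu)^\flat .
\]

\begin{remark}
Up to grading shifts, these are the modules of \cite[\S4.4]{P}. For $\tD(\nu)$
this is transitivity of induction. The costandard module of \cite{P} is
coinduced from $N=\bigotimes_\sigma L(\sigma)^{\circ m_\sigma}$, where $\circ$
is the induction product of KLR modules. So it is the dual of the module
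induced from $N^\flat$. Finally, $N^\flat\cong N$ up to a shift, by the general
rule that $(M\circ M')^\flat\cong M'^\flat\circ M^\flat$ up to a shift
\cite[Theorem 2.2]{LV}.
\end{remark}

\begin{prop}\label{prop:std}
The module $\tD(\nu)$ has highest weight $\nu$, and
$\dim_q\tD(\nu)_\nu=\tk_\nu$.
\end{prop}

\begin{proof}
By Lemma \ref{lem:rec}, $\ch I(\sigma_1,\dots,\sigma_r)$ is a sum over all
ways of removing the letters one at a time from the ends of the segments.
Removing a lower end $c$ writes the letter $c$, and removing an upper end $c$
writes $-c$. The word is written from right to left. To get the highest
weight, we maximize the first letter written, then the second, and so on.

Let $\sigma=[a,b]$ be the largest factor, let $m=m_\sigma$, and write
$\nu=\nu'\sigma$. An untouched factor offers the letters $a_j$ and $-b_j$, and
$-b_j\le a_j\le a$. So the best first letter is $a$. It comes from the lower
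end of a factor $[a,b']$, or from the upper end of such a factor with $b'=-a$.
Continuing at the same end writes $a+2,a+4,\dots,b'$, while every other move
writes a letter $\le a$. So we must exhaust this factor from that end. The
next letter is then at most $a<b'+2$, so the best choice is $b'=b$.

Thus the optimal sequences begin by exhausting one copy of $\sigma$, either
from its lower end or, if $\sigma$ is symmetric, from its upper end. The
factors of $\nu'$ remain. By induction, the highest weight is $\nu$.

Suppose that the chosen copy has $t$ copies to its right, where $0\le t<m$.
Exhausting it from the lower end has degree $-t\pr\sigma\sigma=-2t$. Now let
$\sigma$ be symmetric. By Lemma \ref{lem:nest}, every factor $\rho\ne\sigma$
extends beyond $\sigma$ at both ends, so $\pr\sigma\rho=0$. Exhausting the
copy from the upper end therefore has degree
\[
-2(m-1-t)-2(m-1)-\sum_{c>c'\text{ in }\sigma}\pr{-c}{c'}=-2(2m-1-t).
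\]
Here the sum equals $2$: if $\sigma$ has length $2k$, there are $k$ pairs with
$c+c'=0$ and $2k-2$ pairs with $c+c'=\pm2$.

So passing from $\nu'$ to $\nu$ multiplies the graded dimension of the highest
weight space of $I$ by $\sum_{t<m}q^{-2t}=q^{1-m}[m]_q$ if
$\sigma\ne\bar\sigma$, and by $\sum_{t<2m}q^{-2t}=q^{1-2m}[2m]_q$ if
$\sigma=\bar\sigma$. The product of these factors is $q^{-d(\nu)}\,\tk_\nu$.
\end{proof}

The next lemma is needed only for the last two parts of the theorem. For a
restricted word $\nu$, let $\tilde\nu$ be the concatenation, in increasing
order, of its $r$ factors and their $r$ mirror images. For a segment $\rho$,
let $N_\rho(\nu)$ be the number of these $2r$ segments that contain $\rho$.

\begin{lemma}\label{lem:rank}
If a restricted word $\mu$ is a weight of $\tD(\nu)$, then
$N_\rho(\mu)\ge N_\rho(\nu)$ for every segment $\rho$.
\end{lemma}

\begin{proof}
Since $N_\rho=N_{\bar\rho}$, we may assume that $\rho=[a,b]$ is restricted. We
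have $\mu=w\nu$ with $w$ increasing on each factor of $\nu$. So $\bar\mu\mu$ is
a shuffle of the factors of $\nu$ and their mirror images, and it contains
$N_\rho(\nu)$ disjoint subsequences equal to $\rho$.

Cut $\bar\mu\mu$ into the mirror images of the factors of $\mu$, followed by
the factors themselves. Let $[c,d]$ be the piece in which one of our
subsequences starts, so that $d\ge b$. If this piece lies in $\bar\mu$, then
$c\le-d\le-b\le a$. If it lies in $\mu$, then $c\le a$ because all letters
from this piece onwards are $\ge c$. Either way, the piece contains $\rho$. A
piece contains the letter $b$ at most once, so different subsequences start in
different pieces.
\end{proof}

\subsection{Irreducible modules}

As in \cite[\S3.10]{P}, let $\le'$ be the left-to-right lexicographic order on
words induced by the opposite of the usual order on $J$.

\begin{theorem}\label{thm:main}
Let $\Bbbk$ be any field and let $\nu\in\tJ_+$.
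\begin{enumerate}
\item The head $\tL(\nu)$ of $\tD(\nu)$ is irreducible, and it is isomorphic
to the socle of $\tN(\nu)$.
\item The module $\tL(\nu)$ has highest weight $\nu$, and
$\dim_q\tL(\nu)_\nu=\tk_\nu$.
\item We have $\tL(\nu)^\flat\cong\tL(\nu)$.
\item Every irreducible graded $\tR$-module is isomorphic to a shift of
$\tL(\mu)$ for exactly one $\mu\in\tJ_+$.
\item If a shift of $\tL(\mu)$ is a composition factor of $\tD(\nu)$ or of
$\tN(\nu)$, then $\mu\le\nu$ and $\tilde\mu\le'\tilde\nu$. The module
$\tL(\nu)$ occurs exactly once in each of them.
\item If $\nu$ has a single factor (that is, $\nu$ is a Lyndon word), or if
all its factors are symmetric, then $\tD(\nu)=\tL(\nu)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $M\subseteq\tD(\nu)$ be a submodule with $M_\nu\ne0$. By Proposition
\ref{prop:std}, its highest weight is $\nu$. By Proposition \ref{prop:key},
\[
\dim M_\nu\ge\tk_\nu(1)=\dim\tD(\nu)_\nu .
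\]
So $M$ contains the generator $v$, and $M=\tD(\nu)$. Hence the sum of all
proper submodules has zero $\nu$-weight space, and it is the unique maximal
submodule. This proves (2) and the first half of (1). It also shows that
$\tL(\nu)$ occurs once in $\tD(\nu)$.

Let $L$ be irreducible, with highest weight $\mu$. By Proposition
\ref{prop:key}, $\mu$ is restricted. Choose a non-zero $u\in L_\mu$ of maximal
degree, so that $x_lu=0$ for all $l$. If the positions $k$ and $k+1$ lie in
the same factor of $\mu$, then $s_k\mu>\mu$, so $\tau_ku=0$. By the universal
property of induction, $v\mapsto u$ defines a surjection from a shift of
$\tD(\mu)$ onto $L$. Together with (2), this proves (4).

By (2) and (4), $\tL(\nu)^\flat$ is a shift of $\tL(\nu)$. The shift is zero,
because $\tk_\nu$ is invariant under $q\mapsto q^{-1}$. This proves (3).
Dualizing gives the second half of (1), and shows that $\tN(\nu)$ and
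$\tD(\nu)$ have the same composition factors up to shifts.

Let $\tL(\mu)$ be such a factor. Then $\mu$ is a weight of $\tD(\nu)$, so
$\mu\le\nu$. By Lemma \ref{lem:rank}, $N_\rho(\mu)\ge N_\rho(\nu)$ for all
$\rho$, and these inequalities survive the cancellation of common segments. If
$\tilde\mu\ne\tilde\nu$, cancel their common initial segments. The remaining
words have the same letters, so they begin with segments $[a,b']$ and $[a,b]$
respectively, where $a$ is the smallest remaining letter and $b'\ne b$. Every
remaining segment of $\tilde\nu$ that contains $a$ contains $[a,b]$. By the
inequality for $\rho=[a,b]$, the same is true of $\tilde\mu$. So $b'>b$, which
means that $\tilde\mu<'\tilde\nu$. This completes (5).

For (6) it remains to show that $\mu=\nu$. Let $\rho$ be the longest factor of
$\nu$. Since $N_\rho(\mu)\ge1$, some factor $\sigma$ of $\mu$ contains $\rho$
or $\bar\rho$. If $\nu=\rho$, then comparing lengths gives
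$\mu=\sigma\in\{\rho,\bar\rho\}$, and $\mu=\rho$ because both are restricted.
If all factors of $\nu$ are symmetric, then $\rho=\bar\rho$ contains every
letter of $\beta$, so $\sigma=\rho$. Cancel this factor from both words and
repeat.
\end{proof}

\begin{remark}\label{rem:false}
For costandard modules, \cite[Theorem 4.10(5)]{P} asserts $\mu\le'\nu$ without
the tildes. Take $\nu=(1,1)$ and $\mu=(1,-1)$, which are the only restricted
words for their $\beta$. The basis $\tau_wv$ gives
\[
\ch\tD(\nu)=[2]_q\bigl((1,1)+(-1,1)\bigr)+q[2]_q\bigl((1,-1)+(-1,-1)\bigr).
\]
This is not invariant under $q\mapsto q^{-1}$, so $\tD(\nu)\ne\tL(\nu)$. Hence
a shift of $\tL(\mu)$ occurs in $\tD(\nu)$, and therefore in $\tN(\nu)$.
However, $\nu<'\mu$. The doubled words $\tilde\mu=(1,-1,1,-1)$ and
$\tilde\nu=(-1,-1,1,1)$ do satisfy $\tilde\mu<'\tilde\nu$.
\end{remark}

\subsection{$\theta$-good words}

The labels in \cite{P} are defined through the Enomoto--Kashiwara module
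${}^\theta V(0)$. We now check directly that they agree with ours. This
$\Q(q)$-vector space carries operators $E_i,F_i,T_i$ $(i\in J)$ satisfying
\[
E_iF_j=q^{-\pr ij}F_jE_i+\delta_{ij}+\delta_{-i,j}T_i,\qquad
T_iF_j=q^{-\pr ij-\pr{-i}{j}}F_jT_i .
\]
It is spanned by the vectors $F_{j_n}\cdots F_{j_1}v_0$, where $E_iv_0=0$ and
$T_iv_0=v_0$. Let $\tPsi$ be the graded linear map from ${}^\theta V(0)$ to
the span of all words that is determined by $\tPsi(v_0)=\varnothing$ and
$\partial_i\circ\tPsi=\tPsi\circ E_i$. A word is \emph{$\theta$-good} if it is
the largest word occurring in $\tPsi(u)$ for some homogeneous $u$
\cite[\S\S3.5--3.6]{P}.

\begin{prop}\label{prop:good}
A word is $\theta$-good if and only if it is restricted.
\end{prop}

\begin{proof}
Moving $E_i$ through $F_{j_n}\cdots F_{j_1}v_0$ gives exactly the formula of
Lemma \ref{lem:rec} for segments of length one. By induction on $n$,
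\[
\tPsi(F_{j_n}\cdots F_{j_1}v_0)=\ch I(j_1,\dots,j_n).
\]
So the image of $\tPsi$ lies in the span of the characters $\ch\tL(\nu)$.
Their largest words are distinct and restricted, so every $\theta$-good word
is restricted.

Conversely, let $\sigma=[a,b]$ with $a<b$, and put $\rho=[a+2,b]$. Let $S$ be
the sum of the words obtained by inserting $a$ into $\rho$ anywhere except at
the right end. Then $\ch(L(\rho)\circ L(a))=\sigma+qS$ and
$\ch(L(a)\circ L(\rho))=q\sigma+S$. By Proposition \ref{prop:pbw}, the
character of an induced module depends linearly on that of the inducing
module. Hence
\[
(1-q^2)\ch I(\dots,\sigma,\dots)
=\ch I(\dots,\rho,a,\dots)-q\ch I(\dots,a,\rho,\dots).
\]
Repeating this, we find that $\ch\tD(\nu)$ lies in the image of $\tPsi$ for
every restricted $\nu$. Its largest word is $\nu$ by Proposition
\ref{prop:std}.
\end{proof}

\subsection{Global dimension}\label{ss:gl}

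Finally, we recover \cite[Corollary 4.11]{P}. As in \cite{P}, we use
McNamara's theorem that KLR algebras of finite type have finite graded global
dimension \cite[Theorem 4.7]{McN}. We need it only to know that each
$L(\sigma)$ has finite projective dimension.

\begin{corollary}\label{cor:gl}
The graded global dimension of $\tR$ is $n$.
\end{corollary}

\begin{proof}
Write $R=\tR$. This algebra is Noetherian, with finite-dimensional graded
pieces and degrees bounded below. So its graded global dimension is the
largest projective dimension of an irreducible graded module $L$. Induction is
exact and preserves projectives, so each $\tD(\nu)$ has finite projective
dimension. By Theorem \ref{thm:main}(5) and induction on $\nu$, so does each
$L$. The projective dimension of $L$ is therefore the largest $i$ with
$\Ext^i_R(L,R)\ne0$.

Let $P=\Bbbk[x_1,\dots,x_n]$, and let $w_0\in W_n$ be the longest element. By
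Proposition \ref{prop:pbw}, the elements $e(\mu)\tau_w$ form a basis of $R$ as
a left $P$-module, and also as a right $P$-module. Let $\phi\colon R\to P$ be
the left $P$-linear map that sends $e(\mu)\tau_w$ to $\delta_{w,w_0}$. Then
$\phi(zf)=\phi(z)w_0(f)$ for $f\in P$, and
\[
\phi\bigl(e(\mu)\tau_w\tau_{w'}e(\mu')\bigr)
=\delta_{ww',w_0}\,\delta_{\mu,w_0\mu'}
\qquad\text{if }\ell(w)+\ell(w')\le\ell(w_0).
\]
So the pairing $(z,y)\mapsto\phi(zy)$ has a unitriangular matrix, and it gives
an isomorphism $R\cong\Hom_P(R,P)$ of left $R$-modules. It follows that
$\Ext^i_R(L,R)\cong\Ext^i_P(L,P)$. Since $L$ is non-zero and
finite-dimensional, this space is non-zero precisely for $i=n$.
\end{proof}

\end{document}
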